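\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\hyp}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title[Primitively $2$-universal senary forms]{A short classification of primitively $2$-universal senary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is primitively $2$-universal if every positive definite integral binary form has a primitive representation by it. Oh and Yoon proved that such a form has rank at least six, and that there are $201$ classes of rank six. We give a short and complete proof of their theorem which needs no machine computation.
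\end{abstract}

\maketitle

\section{Introduction}

By a quadratic form we mean a form $f=\sum f_{ij}x_ix_j$ whose symmetric matrix $M_f=(f_{ij})$ is integral and positive definite. It represents a form $g$ \emph{primitively} if $M_g=T^tM_fT$ for an integral matrix $T$ whose maximal minors have no common factor. It is \emph{primitively $m$-universal} if this holds for every $g$ of rank $m$.

Without the requirement of primitivity, Kim, Kim and Oh \cite{KKO} found that eleven classes of quinary forms are $2$-universal. The primitive problem for $m=1$ was studied by Budarina \cite{Bu} and by Earnest and Gunawardana \cite{EG}, and the $107$ quaternary classes were determined by Ju, Kim, Kim, Kim and Oh \cite{JKKKO}. For $m=2$, Oh and Yoon \cite{OY} obtained the following result.

\begin{thm}[Oh--Yoon]\label{thm:main}
The least rank of a primitively $2$-universal quadratic form is six. In rank six there are exactly $201$ equivalence classes of such forms, namely those in Table~\ref{tab:201}.
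\end{thm}

The only earlier proof known to us is that of \cite{OY}. It uses many auxiliary quaternary and quinary lattices, long $2$-adic case distinctions, and direct checks of the small binary forms against individual candidates. Representative cases are written out in \cite{OY}, and the others are referred to Yoon's dissertation. Here we prove the whole theorem, including the derivation of the list. We assume only the local theory of lattices, the theorems of Hasse--Minkowski and Witt, the three- and four-square theorems, and the fact that an odd positive definite unimodular lattice of rank $n\le8$ is isometric to $I_n$ (see \cite[\S106]{OM}).

As in \cite{OY}, we write a senary lattice as $L=M+\z e$, where $M$ is one of eleven quinary lattices. Three observations shorten the argument. First, if $u$ is primitive in $M$, then $u$ and \emph{any} vector of $M+e$ span a primitive sublattice of $L$. The local problem thereby becomes that of representing one number by a ternary coset, with no primitivity condition (Lemma~\ref{lem:key}). Second, this number may be any value of a certain quadratic polynomial, and it usually has only to avoid one square class. An elementary statement about such polynomials (Lemma~\ref{lem:poly}) replaces most of the congruence analysis. Third, the inequality needed for positive definiteness is, up to the case of equality, the very inequality that cuts out the list (Lemmas~\ref{lem:nec} and~\ref{lem:height}). So no range of small binary forms is left to be checked.

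Several ingredients are borrowed. The eleven lattices, their labels and their core primes are those of \cite{OY}, and Table~\ref{tab:local} recasts local conditions found there. That paper also uses parities of coordinates in $I_5$, and it doubles a binary form in order to reach a quaternary lattice, as we do in Lemma~\ref{lem:even}. Subtracting a form of rank one and appealing to class number one is the method of \cite{KKO}; see also \cite{Kim}, and see \cite{CO} for cosets. Lemma~\ref{lem:nec}(2) is a case of the Witt index condition in \cite{OY2}, where variants of \eqref{eq:uv} also occur. Gluing and neighbors go back to Kneser \cite{Kn}. What we need from these papers is proved below.

We use the language of lattices, as in \cite{OM}. A $\z$-lattice $L$ is positive definite, with integral bilinear form $B$, norm $Q(x)=B(x,x)$, determinant $dL$, dual $L^\#$ and localizations $L_p$. A sublattice is primitive if it is a direct summand as a module. A root is a vector of norm $2$, and $A_2$, $A_3$ are the usual root lattices. The standard basis of $I_n=\z^n$ is $e_1,\dots,e_n$. We put $[a,b,c]=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ and $\hyp=[0,1,0]$. The set of squares in $\q_p$, including $0$, is written $\q_p^2$. If $\ell=[a,b,c]$ is reduced, that is, $0\le2b\le a\le c$, then
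\begin{equation}\label{eq:red}
 h(\ell):=d\ell/a\ge 3c/4\qquad\text{and}\qquad d\ell/c\ge 3a/4.
\end{equation}

\section{The minimal rank and eleven quinary $\z$-lattices}

Throughout, $M$ is a lattice in Table~\ref{tab:eleven} and $d=dM$. The table attaches to $M$ a prime $q$, called its \emph{core prime}, a binary lattice $\ell_M$, and the number $h_M=h(\ell_M)$. The last column is used only in Lemma~\ref{lem:class}.

\begin{table}[ht]
\caption{The eleven quinary lattices}\label{tab:eleven}
\begin{tabular}{c|c|c|c|c|c|c}\hline
Type&$M$&$d$&$q$&$\ell_M$&$h_M$&$R$\\\hline
$\ty A$&$I_5$&1&2&$[4,2,4]$&$3$&$0$\\\hline
$\ty B$&$I_4\perp\ang2$&2&2&$[8,4,8]$&$6$&$\ang2$\\
$\ty C$&$I_4\perp\ang3$&3&2&$[3,1,3]$&$8/3$&$A_2$\\\hline
$\ty E$&$I_3\perp A_2$&3&3&$[12,6,12]$&$9$&$\ang3$\\
$\ty D$&$I_3\perp\ang{2,2}$&4&2&$[4,2,9]$&$8$&$\ang{2,2}$\\
$\ty G$&$I_3\perp[2,1,3]$&5&5&$[20,5,20]$&$75/4$&$[2,1,3]$\\
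$\ty F$&$I_3\perp\ang{2,3}$&6&3&$[4,2,4]$&$3$&$\ang6$\\\hline
$\ty I$&$I_2\perp A_3$&4&2&$[4,2,5]$&$4$&$\ang4$\\
$\ty H$&$I_2\perp A_2\perp\ang2$&6&2&$[6,2,6]$&$16/3$&$\ang{2,3}$\\
$\ty K$&$I_2\perp\left(\begin{smallmatrix}2&1&1\\1&2&1\\1&1&3\end{smallmatrix}\right)$&7&7&$[14,7,28]$&$49/2$&$\ang7$\\
$\ty J$&$I_2\perp A_2\perp\ang3$&9&2&$[4,2,4]$&$3$&$A_2\perp\ang3$\\\hline
\end{tabular}
\end{table}

\begin{lem}\label{lem:escal}
Let $L=I_r\perp N$ be primitively $2$-universal, where $N$ has no vector of norm $1$. Then $L$ contains a lattice of Table~\ref{tab:eleven} whose first summand is $I_{\min(r,5)}$.
\end{lem}

\begin{proof}
Since $L$ represents $I_2$, we have $r\ge2$. The case $r\ge5$ is clear.

Let $r=4$. Two vectors of norm $3$ in $I_4$ with inner product $1$ are congruent modulo $2$. As $L$ represents $[3,1,3]$ primitively, $N$ represents $2$ or $3$. This gives $\ty B$ or $\ty C$.

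Let $r=3$. Orthogonal roots of $I_3$ are congruent modulo $2$, so the primitive representation of $\ang{2,2}$ yields a root in $N$. Since $I_3\perp\ang2$ does not represent $\ang{3,3}$, there is a vector of norm at most $3$ in $N$ independent of this root. The two span $A_2$, $\ang{2,2}$, $[2,1,3]$ or $\ang{2,3}$.

Let $r=2$. A copy of $A_2$ in $L$ must lie in $N$. The complement of a root in $I_2\perp A_2$ is $\ang2\perp A_2$ or $\ang{1,1,6}$, so $I_2\perp A_2$ does not represent $\ang{2,3}$. Hence $N$ has a vector of norm $2$ or $3$ outside $\q A_2$. After translating it by $A_2$, we may assume that its projection to $A_2^\#$ has norm $0$ or $2/3$. This gives $\ty H$, $\ty J$, $\ty I$ or $\ty K$.
\end{proof}

\begin{defn}
The \textbf{type} of a lattice $L$ is the first lattice $M$ in Table~\ref{tab:eleven} that $L$ represents.
\end{defn}

Such an $M$ is primitive in $L$. Indeed, a proper integral overlattice of $M$ on $\q M$ would be unimodular, hence isometric to $I_5$.

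\begin{lem}\label{lem:local}
For every prime $p$ we have $M_p\cong\hyp\perp T_p$, and $T_p$ primitively represents every element of $\z_p\setminus X_p$, with $T_p$ and $X_p$ as in Table~\ref{tab:local}. The lattice $T_2$ represents a unit. The space $\q_qT_q$ is anisotropic and does not represent $d$.
\end{lem}

\begin{table}[ht]
\caption{Local data ($\Delta$ is a nonsquare unit of $\z_q$)}\label{tab:local}
\begin{tabular}{c|c|c|l}\hline
Type&$p$&$T_p$&\hfil$X_p$\\\hline
$\ty{E,F,G,K}$&$q$&$\ang{1,-\Delta,\Delta d}$&$d(\z_q^\times)^2\cup q^2\z_q$\\
$\ty{A,C,J}$&$2$&$\ang{-d,-d,-d}$&$(d+8\z_2)\cup4\z_2$\\
$\ty{B,H}$&$2$&$\ang{1,3,-3d}$&$(d+16\z_2)\cup8\z_2$\\
$\ty D$&$2$&$\ang{-1,-2,-2}$&$(1+8\z_2)\cup(4+16\z_2)\cup16\z_2$\\
$\ty I$&$2$&$\ang{-1,-1,-4}$&$(1+4\z_2)\cup(4+32\z_2)\cup16\z_2$\\\hline
$\ty F$&$2$&$\ang{1,5,2}$&$4+8\z_2$\\
$\ty J$&$3$&$\ang{1,3,-3}$&$2+3\z_3$\\
\multicolumn{2}{c|}{all other cases}&$\hyp\perp\ang d$&$\varnothing$\\\hline
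\end{tabular}
\end{table}

\begin{proof}
The splittings follow by comparing Jordan decompositions. Over $\z_2$ it helps to note that $I_3\cong A_2\perp\ang3$, $\ang{1,1,3}\cong\hyp\perp\ang5$, $A_2\perp\ang2\cong\hyp\perp\ang{-6}$, and $I_4\cong\ang{\eta,\eta,\eta,\eta}$ for any unit $\eta$.

For odd $p$ the claim on $X_p$ is Hensel's lemma. For $p=2$, the odd squares fill $1+8\z_2$. Hence the primitive values include the following full residue classes:
\[
\begin{array}{ll}
\ang{1,1,1}:&1,2,3,5,6\bmod 8;\\
\ang{1,3,-3d}:&1\bmod2,\quad 4\bmod 8,\quad d+4,\,d+8,\,d+12\bmod16\quad(d=2,6);\\
\ang{1,2,2}:&1,3,5\bmod 8,\quad 2\bmod4,\quad 4,8\bmod16;\\
\ang{1,1,4}:&1,2\bmod4,\quad 4,8\bmod 16,\quad 12\bmod32;\\
\ang{1,5,2}:&1\bmod 2,\quad 0,2,6\bmod8.
\end{array}
\]
Finally, each $T_q$ is visibly anisotropic, of determinant $-d$ up to squares. The complement in $\q_qT_q$ of a vector of norm $d$ would be a hyperbolic plane.
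\end{proof}

For types $\ty D$ and $\ty I$ we use the model
\[
 M=\{z\in\z^5:\chi(z)\text{ is even}\},\qquad
 \chi(z)=\begin{cases}z_4+z_5&\text{for }\ty D,\\ z_3+z_4+z_5&\text{for }\ty I.\end{cases}
\]
Congruences between vectors of $\z^5$ are taken modulo $2$. Put $\one=(1,1,1,1,1)$. A vector congruent to $\one$ has norm $5$ modulo $8$. If $4\mid Q(s)$, then $s\equiv0$ or $s\equiv\one-e_i$ for some $i$. If $Q(v)\equiv1\Mod4$, then $v\equiv\one$ or $v\equiv e_i$ for some $i$. Consequently, for such $s$ and $v$,
\begin{equation}\label{eq:parity}
 s\not\equiv0\ \text{ and }\ 2\mid B(s,v)\quad\Longrightarrow\quad v\equiv\one\ \text{ or }\ s+v\equiv\one.
\end{equation}

\begin{lem}\label{lem:test}
The lattice $M$ does not represent $\ell_M$ primitively.
\end{lem}

\begin{proof}
Suppose that $u,v$ span a primitive sublattice $\ell$ of $M$ and have the Gram matrix $\ell_M$.

For $\ty{E,G,K}$ write $M_q=M_0\perp\z_qg$, where $M_0=\hyp\perp\ang{1,-\Delta}$ and $Q(g)=\Delta q$. The image of $\ell$ in $M_0/qM_0$ is totally isotropic, so it has dimension at most $1$. Thus $\ell_q$ meets $g+qM_0$ and has a vector of norm $\Delta q$ modulo $q^2$. But the form $Q/q$ on $\ell_M$ is the square of a linear form modulo $q$.

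For $\ty D$ and $\ty I$, one of $v$ and $u+v$ is congruent to $\one$. This is \eqref{eq:parity} if $u\not\equiv0$. Otherwise $u=\pm2e_i$ with $e_i\notin M$, so $v_i$ is odd and $v\not\equiv e_i$, whence $v\equiv\one$. This is impossible for $\ty D$, where the two norms are $9$ and $17$, and for $\ty I$, where $\one\notin M$.

In the other cases $\ell_M=[a,b,a]$. Up to $O(M)$, the primitive vectors of norm $a$ are as follows, where $\alpha,\gamma\in A_2$ have norms $2$ and $6$:
\[
\begin{array}{ll}
\ty A:\ (1,1,1,1,0);&\ty B:\ (2,1,1,0;1);\\
\ty C:\ (1,1,1,0;0),\ (0,0,0,0;1);\qquad&\ty F:\ (1,1,0;1,0),\ (1,0,0;0,1);\\
\ty J:\ (1,1;\alpha;0),\ (1,0;0;1);&\\
\multicolumn{2}{l}{\ty H:\ (2,0;0;1),\ (2,0;\alpha;0),\ (1,1;\alpha;1),\ (0,0;\gamma;0).}
\end{array}
\]
In each case two such vectors with inner product $b$ are congruent modulo $2M$, which contradicts primitivity.
\end{proof}

\begin{thm}\label{thm:rank}
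A primitively $2$-universal $\z$-lattice has rank at least six.
\end{thm}

\begin{proof}
It contains its type as a primitive sublattice, and it differs from its type by Lemma~\ref{lem:test}.
\end{proof}

\section{The senary candidates}

Let $L$ be a senary lattice containing $M$ primitively. Write
\[
 L=M+\z e,\qquad e=\eps+w,\qquad \eps\in M^\#,\quad w\perp M,
\]
where $\eps$ has least norm in $\eps+M$. Put
\[
 \nu=Q(\eps),\qquad k=Q(e),\qquad \delta=Q(w)=k-\nu=dL/d.
\]
The second column of Table~\ref{tab:201} lists $\nu$ for all orbits of $O(M)$ on $M^\#/M$. An orbit is determined by $\nu$. It is also determined by the order of its elements together with $\nu\bmod\z$. We may therefore write $L=M(\nu,k)$. If $d$ is squarefree, then $\nu\bmod\z$ suffices, so $M$ and $dL$ determine $L$.

Let $\ell$ be a primitive binary sublattice of $L$ not contained in $M$. It has a basis $u$, $v+jw$ with $u$ primitive in $M$, $j\ge1$ and $v\in M+j\eps$. The Gram determinant of $u,v$ is
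\begin{equation}\label{eq:bound}
 d\ell-j^2\delta\,Q(u)\ge0.
\end{equation}
Suppose that $\ell\cong[2b,b,c]$ is reduced, that $Q(u)=2b$, and that equality holds. Then $v\in\q u$ and $B(u,v)\equiv b\Mod{2b}$, so $v$ has order $2$ modulo $M$.

\begin{lem}\label{lem:nec}
Let $L=M(\nu,k)$ be primitively $2$-universal and of type $M$.
\begin{enumerate}
\item We have $\delta\le h_M$. If equality holds and $\ell_M$ has the shape $[2b,b,c]$, then $\eps$ has order $2$ modulo $M$.
\item We have $-dL\notin\q_q^2$.
\item We have $k\ge2$ unless the type is $\ty A$. We have $k\ge3$ for $\ty{C,F,G,J,K}$, for $\ty D$ with $\nu\ne0$, and for $\ty H$ with $\nu\ge2/3$. We have $k\ge4$ for $\ty F$ and $\ty J$ with $\nu\ge1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:test}, the preceding paragraph applies to $\ell_M$.

(2) The lattice $L$ represents $\ang{q^n,q^n}$ primitively for all $n$. Primitive pairs in $L_q$ form a compact set, so $\q_qL$ contains a totally isotropic plane. Hence $\q_qT_q\perp\ang\delta$ is isotropic, and $-\delta\notin d\q_q^2$ by Lemma~\ref{lem:local}.

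(3) The first claim follows from Lemma~\ref{lem:escal}. If one of the others failed, $e$ would produce an earlier lattice of Table~\ref{tab:eleven}. For $k=2$ we would get $\ty B$ from $\ty C$, $\ty E$ from $\ty D$, $\ty E$ or $\ty D$ from $\ty G$ and $\ty F$, $\ty I$ from $\ty H$, and $\ty I$ or $\ty H$ from $\ty K$ and $\ty J$. For $k=3$ we would get $\ty G$ from $\ty F$, and $\ty K$ from $\ty J$.
\end{proof}

\begin{lem}\label{lem:four}
None of $\ty H(0,2)$, $\ty D(1,9)$, $\ty D(1,4)$, $\ty I(0,3)$ is primitively $2$-universal.
\end{lem}

\begin{proof}
Suppose that $u,v$ span a primitive $[8,4,8]$ in $\ty H(0,2)=\ang{1,1,2,2}\perp A_2$. Up to isometry, the primitive vectors of norm $8$ are
\[
 (2,0,1,1;0),\quad(1,1,1,1;\alpha),\quad(2,0,1,0;\alpha),\quad(1,1,0,0;\gamma),\quad(0,0,1,0;\gamma).
\]
The $A_2$-components of $u$ and $v$ have even inner product, so they are dependent modulo $2$. Hence one of $u,v,u-v$ is of the first kind, and by symmetry we may take $u=(2,0,1,1;0)$. Then $v_1+v_3+v_4=2$. So $v$ is also of the first kind, and $u-v\in2L$, a contradiction.

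Suppose that $\ell\cong[9,1,9]$ is primitive in $\ty D(1,9)$. A vector of norm $9$ in $\z^5$ has exactly one odd coordinate. If $\ell\not\subseteq M$, then \eqref{eq:bound} gives $j=1$ and $Q(u)=9$, and we may take $Q(v)=1$ and $B(u,v)=\pm1$. Then $u\equiv v$, although $u\in M$ and $v\notin M$. If $\ell\subseteq M$, its reduced basis $u,v$ satisfies $u-v=2s$ with $s\in\z^5\setminus M$, $Q(s)=4$ and $B(s,v)=-4$. By \eqref{eq:parity} we get $s+v\equiv\one$, which is absurd as $v,\one\in M$.

Suppose that $\ell\cong[16,8,16]$ is primitive in $\ty D(1,4)$ or $\ty I(0,3)$, so $\delta=3$. First let $\ell\subseteq M$. The vectors $\one-e_i$ have odd inner products with each other. Hence $\ell$ has a basis $2s,v$ with $s\in\z^5\setminus M$, and for the same reason $v\equiv0$ or $v\equiv s$. As $v\in M$, we have $v\equiv0$. Then $v/2$ or $s+v/2$ lies in $M$, a contradiction.

Now let $\ell\not\subseteq M$. If $j\ge2$, then $j=2$, $Q(u)=16$, and equality holds in \eqref{eq:bound}. This is impossible since $v\in M+2\eps=M$. So $j=1$, $Q(v)\equiv5\Mod8$ and $\chi(v)\equiv\nu\not\equiv\chi(\one)\Mod2$. Put $s=u$ if $u\not\equiv0$, and $s=u/2\notin M$ otherwise. By \eqref{eq:parity}, $s+v\equiv\one$. Thus $\chi(s)$ is odd, so $s=u/2$ and $Q(s)\equiv4\Mod8$. As $4\mid B(s,v)$, we get $Q(s+v)\equiv1\Mod8$, a contradiction.
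\end{proof}

\begin{table}[ht]
\caption{The $201$ lattices $M(\nu,k)$}\label{tab:201}
\begin{tabular}{c|c|c|c|c}\hline
Type&$\nu$&Range of $k$&Omitted $k$&Number\\\hline
$\ty A$&$0$&$1,2$&&2\\\hline
$\ty B$&$0$&$2$--$5$&&4\\
&$1/2$&$2$--$6$&$4$&4\\\hline
$\ty C$&$1/3\quad(0)$&$3$&&1\\\hline
$\ty D$&$0$&$2$--$7$&$7$&5\\
&$1/2$&$3$--$8$&&6\\
&$1$&$3$--$9$&$4^*,8,9^*$&4\\\hline
$\ty E$&$0$&$2$--$8$&$6$&6\\
&$2/3$&$2$--$9$&&8\\\hline
$\ty F$&$1/3\quad(0,\,1/2,\,5/6)$&$3$&&1\\\hline
$\ty G$&$0$&$3$--$18$&$5$&15\\
&$2/5,\ 3/5$&$3$--$19$&&34\\\hline
$\ty H$&$0$&$2$--$5$&$2^*$&3\\
&$1/2$&$2$--$5$&$3$&3\\
&$2/3$&$3$--$6$&&4\\
&$7/6$&$3$--$6$&$5$&3\\\hline
$\ty I$&$0$&$2,3$&$3^*$&1\\
&$3/4$&$2$--$4$&&3\\
&$1$&$2$--$5$&&4\\\hline
$\ty J$&$1/3\quad(0,\,2/3,\,1)$&$3$&&1\\\hline
$\ty K$&$0$&$3$--$24$&$21$&21\\
&$3/7$&$3$--$24$&&22\\
&$5/7,\ 6/7$&$3$--$25$&&46\\\hline
\end{tabular}
\end{table}

The ranges in Table~\ref{tab:201} are those allowed by parts (1) and (3) of Lemma~\ref{lem:nec}. They are empty for the values of $\nu$ in parentheses. A starred value of $k$ is removed by Lemma~\ref{lem:four}, and the other omitted values are exactly those with $-dL\in\q_q^2$. We call the remaining $201$ lattices \emph{candidates}. They are the lattices of \cite[Table~1]{OY}, with the same letters and the same $k$.

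\begin{thm}\label{thm:cand}
Every primitively $2$-universal senary lattice is isometric to a candidate, and no two candidates are isometric.
\end{thm}

\begin{proof}
The first assertion has been proved. Let $L=M(\nu,k)=I_r\perp N$ be a candidate, with $N$ as in Lemma~\ref{lem:escal}. We check that $L$ has type $M$, which is clear for $\ty A$. Since $\delta\ge1$, vectors of $L\setminus M$ have norm at least $\min(k,4)$. So $M$ contains all vectors of norm $1$, which settles $\ty{B,E,I}$. If $k\ge3$, it also contains all roots. For $\ty D(0,2)$ and $\ty H(1/2,2)$, the lattice $N$ is $\ang{2,2,2}$ and $A_2\perp A_2$. For the candidates $\ty F$ and $\ty J$ it is $\ang2\perp[3,1,3]$ and $A_2\perp[3,1,3]$, in which vectors of norm $3$ are orthogonal to the roots. In no case does $L$ contain an earlier lattice.

Within a type, candidates have different determinants, except possibly for a pair with $\nu=0$ and $\nu=1$ of type $\ty D$ or $\ty I$. In such a pair, $\ang2$ splits $N$ for $\nu=0$. It does not for $\nu=1$, because then $k\ge3$ and every root of $N\cap M$ has odd inner product with some vector of $L$.
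\end{proof}

\section{Primitive $2$-universality of the candidates (ordinary cases)}

\begin{lem}\label{lem:class}
Each $M$ has class number one, except that the genus of $\ty H$ contains one more class, that of $I_4\perp\ang6$.
\end{lem}

\begin{proof}
Let $R$ be as in Table~\ref{tab:eleven} and $n=5+\operatorname{rank}R\le8$. Up to signed permutations, $R$ has only one primitive embedding in $I_n$, and its complement is $M$, with two exceptions. For $R=\ang6$ there is also $(1,1,1,1,1,1)$, whose complement is even. For $R=\ang{2,3}$ there is also the pair $e_1-e_2$, $e_1+e_2+e_3$, whose complement is $I_4\perp\ang6$; this lattice is locally isometric to $\ty H$.

A lattice $M'$ in the genus of $M$ is odd and has the same discriminant form as $M$. So it can be glued to $R$ to give an odd unimodular lattice of rank $n$, which is $I_n$. Hence $M'$ is one of the odd complements just listed.
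\end{proof}

The next lemma is the usual argument of \cite[102:5]{OM}, keeping track of the vectors.

\begin{lem}\label{lem:lg}
Let $N$ be a $\z$-lattice and $G$ a positive definite rational binary Gram matrix. Suppose that for every $p$ there are $u_p,v_p\in N_p^\#$ with Gram matrix $G$. Then there are a lattice $N'$ in the genus of $N$, vectors $u,v\in\q N'$, and isometries $N_p\to N'_p$ taking $u_p,v_p$ to $u,v$.
\end{lem}

\begin{proof}
By Hasse--Minkowski, some $u,v\in\q N$ have Gram matrix $G$. By Witt's theorem, some $\tau_p\in O(\q_pN)$ takes $u_p,v_p$ to $u,v$. For almost all $p$ both pairs span unimodular sublattices of $N_p$ with isometric complements, so we may take $\tau_p\in O(N_p)$. Define $N'$ by $N'_p=\tau_pN_p$.
\end{proof}

We call a binary $\z$-lattice $\ell$ \emph{critical} for $M$ if, for some $p$, all primitive vectors of $\ell_p$ have norm in $X_p$. Since $a$, $c$, $a+c\pm2b$ cannot all be $2$ modulo $3$, this prime is $q$, except that it may be $2$ for type $\ty F$. Given $L=M(\nu,k)$, choose $\eps_p\in T_p^\#$ congruent to $\eps$ modulo $M_p$, and put
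\[
 S_p=Q(T_p+\eps_p)\subseteq\nu+\z_p .
\]

\begin{lem}\label{lem:key}
Let $\ell$ be a binary $\z$-lattice and $L=M(\nu,k)$.
\begin{enumerate}
\item If $\ell$ is not critical, some lattice in the genus of $M$ represents it primitively.
\item Suppose that $\ell$ has a basis $x,y$ with $d\ell>\delta Q(x)$ such that, for every $p$,
\begin{equation}\label{eq:cond}
 Q(y+nx)-\delta\in S_p\quad\text{for some }n\in\z_p .
\end{equation}
Then $\ell$ is primitively represented by a senary lattice $L'$ with $dL'=dL$ which contains a lattice $M'$ in the genus of $M$. If $M'\cong M$, then $L'\cong L$. The image $u$ of $x$ is primitive in $M'$, the image of $y$ generates $L'/M'$, and $B(u,f)=1$ for some isotropic $f\in M'_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f,f'$ be the standard basis of $\hyp$. Given $a,b\in\z_p$ and $t\in T_p^\#$, choose $t_0\in T_p$ with $Q(t_0)\equiv a\Mod{2\z_p}$, and put
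\begin{equation}\label{eq:uv}
 u_p=f'+t_0+\tfrac12\bigl(a-Q(t_0)\bigr)f,\qquad v_p=t+\bigl(b-B(t_0,t)\bigr)f .
\end{equation}
These vectors have Gram matrix $[a,b,Q(t)]$, and $B(u_p,f)=1$. If $t$ is a primitive vector of $T_p$, they span a primitive sublattice of $M_p$. So (1) follows from Lemmas~\ref{lem:local} and~\ref{lem:lg}.

For (2), take $a=Q(x)$, $b=B(x,y+nx)$, and $t\in T_p+\eps_p$ of norm $Q(y+nx)-\delta$. Then $u_p$ and $v_p-nu_p\in M_p+\eps$ have Gram matrix $[Q(x),B(x,y),Q(y)-\delta]$, which is positive definite. Lemma~\ref{lem:lg} gives $M'$, a primitive $u\in M'$, and $v\in M'^\#$ with this Gram matrix. Put $L'=M'+\z(v+w)$. It is integral, and $u$, $v+w$ span a primitive copy of $\ell$ in it. The class of $v$ modulo $M'$ has the same order as that of $\eps$ modulo $M$, and $Q(v)\equiv\nu\Mod\z$. Hence $M'\cong M$ implies $L'\cong L$.
\end{proof}

For the rest of this section, $L$ is a candidate or the lattice $\ty K(3/7,2)$, which is needed in Section~\ref{sec:exc}. In all cases $-dL\notin\q_q^2$. Note that $Q(y+nx)-\delta$ always lies in $\nu+\z_p$. So part (1) of the next lemma shows that \eqref{eq:cond} has to be checked only at $q$.

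\begin{lem}\label{lem:coset}
\textup{(1)} If $p\ne q$, then $S_p=\nu+\z_p$.

\noindent\textup{(2)} For types other than $\ty D$ and $\ty I$, we have $S_q\supseteq(\nu+\z_q)\setminus d\q_q^2$.

\noindent\textup{(3)} For types $\ty D$ and $\ty I$, we have $S_2=\nu+\z_2$ if $\nu\notin\z$, and $S_2\supseteq\z_2\setminus X_2$ if $\nu=0$. If $\nu=1$, then $S_2$ contains the classes $2,3\bmod4$, and for type $\ty I$ also $5\bmod8$.
\end{lem}

\begin{proof}
If $\eps_p\in T_p$, each nonzero number in question is $p^{2j}$ times an element of $\z_p\setminus X_p$ for some $j\ge0$. So let $\eps_p\notin T_p$.

If $p$ is odd, there is $g\in T_p$ with $p\mid Q(g)$ and $B(\eps_p,g)$ a unit. By Hensel's lemma, $n\mapsto Q(\eps_p+ng)$ maps $\z_p$ onto $\nu+\z_p$.

Let $p=2$. Below, $x,y$ run over $\z_2$ and $z,z'$ over its units. For $\ty B$ and $\ty H$, the set $S_2$ consists of the numbers $x^2+3y^2-3dz^2/4$. They cover three of the four classes of $\frac12+\z_2$ modulo $4$, and the fourth is $d/4+4\z_2\subseteq d\q_2^2$. For $\ty D$, the set $-S_2$ consists of the numbers $x^2+2y^2+z^2/2$ if $\nu=1/2$, and $x^2+(z^2+z'^2)/2$ if $\nu=1$. For $\ty I$, it consists of the numbers $x^2+y^2+z^2/4$ if $\nu=3/4$, and $x^2+y^2+z^2$ if $\nu=1$. As $z^2$ runs over $1+8\z_2$, (3) follows.
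\end{proof}

\begin{lem}\label{lem:poly}
Let $a,b,c,\delta\in\q_p$ and $d\in\q_p^\times$. Put $\gamma=c-\delta$ and assume $a\gamma\ne b^2$. Suppose that $\varphi(n)=an^2+2bn+\gamma$ lies in $d\q_p^2$ for all $n\in\z_p$. Then $\gamma\neq0$ and
\[
 a\pm2b\in4p\gamma\z_p .
\]
If moreover $\ord_pa\le\ord_pc$, then $-\delta\in\gamma(1+2p\z_p)$.
\end{lem}

\begin{proof}
A zero of $\varphi$ in $\z_p$ would be simple, and near it $\ord_p\varphi$ would take both parities. So there is no zero, and $\ord_p\varphi$ attains its maximum at some $n_0$. The values of
\[
 \psi(n)=\varphi(n_0+n)/\varphi(n_0)=1+\beta n+\alpha n^2
\]
on $\z_p$ are squares of order at most $0$.

We claim that $\alpha,\beta\in p\z_p$. If not, replace $n$ by $p^jn$, with $j\ge0$ the largest integer for which the claim still fails. Then $\beta\in\z_p$ and $p\alpha\in\z_p$. As $\psi(1)$ has even order, $\alpha\in\z_p$, and all values of $\psi$ are unit squares. For odd $p$, a nonconstant polynomial of degree at most two takes at least $(p+1)/2$ values modulo $p$, which is too many. For $p=2$, the congruences $\psi(\pm1)\equiv1\Mod8$ make $\alpha$ and $\beta$ even. This proves the claim.

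The values of $\psi$ are thus squares in $1+p\z_p$, so they lie in $1+4p\z_p$. Hence $a\pm2b=\varphi(\pm1)-\varphi(0)\in4p\gamma\z_p$, and $a\in2p\gamma\z_p$. If $\ord_pa\le\ord_pc$, then also $c\in2p\gamma\z_p$, and $-\delta=\gamma-c$.
\end{proof}

\begin{lem}\label{lem:height}
Let $\ell=[a,b,c]$ be reduced and critical for $M$.
\begin{enumerate}
\item We have $d\ell/a\ge h_M$. For $\ty C$ and $\ty H$, equality holds only if $\ell\cong\ell_M$.
\item If $\ord_qa>\ord_qc$, then $d\ell/c\ge h_M$, unless $a=4$ and the type is $\ty D$ or $\ty I$. For $\ty C$ and $\ty H$, the inequality is strict.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $a$, $c$, $a+c+2b$ lie in $X_p$ for some $p$. For $\ty{E,G,K}$ we also have $q\mid b$ and $q^3\mid d\ell$, because a nondegenerate binary form modulo $q$ represents nonsquares.

(1) By \eqref{eq:red} we may assume $c<4h_M/3$; note that this bound is not an integer for $\ty C$ and $\ty H$. The conditions just stated leave no form for $\ty{A,B,F,J}$, and only $\ell_M$ for $\ty{C,G,H,K}$. They leave $\ang{3,9}$ and $\ang{9,9}$ for $\ty E$; $\ell_M$ and $[9,1,9]$ for $\ty D$; and $\ell_M$, $\ang{1,4}$ and $\ang{4,5}$ for $\ty I$. All of these have $h(\ell)\ge h_M$.

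(2) Table~\ref{tab:local} gives $a\ge4$ for $\ty{A,C,F,J}$, $a\ge8$ for $\ty{B,H}$, and $a=4$ or $a\ge16$ for $\ty{D,I}$. Now apply \eqref{eq:red}. For $\ty{E,G,K}$ we have $q^2\mid a$, hence $q^2\mid b$. Either $b=0$ or $a\ge2q^2$, and in both cases $d\ell/c\ge q^2\ge h_M$.
\end{proof}

The only candidates with $\delta=h_M$ are $\ty C(1/3,3)$, $\ty H(2/3,6)$ and $\ty I(1,5)$. In the first two, $3\eps$ and $e$ span a primitive copy of $\ell_M$.

\subsection{Case 1: the type is not $\ty D$, $\ty H$ or $\ty I$}

We include type $\ty H$ in the following lemma for later use. A critical lattice $[a,b,c]$ for $\ty B$ or $\ty H$ has $a,b,c$ even, since $X_2$ consists of even numbers no two of which differ by $4$ modulo $8$.

\begin{lem}\label{lem:main}
Let $M$ be different from $\ty D$ and $\ty I$, and let $\ell$ be critical. Then $\ell$ satisfies the hypothesis of Lemma~\ref{lem:key}\textup{(2)}, unless $\delta=h_M$ and $\ell\cong\ell_M$.
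\end{lem}

\begin{proof}
Take a reduced basis $x,y$ of $\ell$, and interchange its vectors if $\ord_qQ(x)>\ord_qQ(y)$. By Lemma~\ref{lem:height}, $d\ell>\delta Q(x)$. Let $[a,b,c]$ be the Gram matrix of $x,y$.

If \eqref{eq:cond} fails at $q$, then $Q(y+nx)-\delta\in d\q_q^2$ for all $n$, by Lemma~\ref{lem:coset}. Lemma~\ref{lem:poly} gives $-dL\in(1+2q\z_q)\q_q^2$. For odd $q$ this contradicts $-dL\notin\q_q^2$.

For $q=2$ it says that $dL$ has the form $4^j(4i+3)$. By Table~\ref{tab:201}, the type is then $\ty B$ or $\ty H$ and $dL\in\{3,11,27\}$. So $\gamma=c-\delta$ has order $-1$, and Lemma~\ref{lem:poly} gives $4\mid a+2b$. As $b$ is even, $4\mid a$ and hence $4\mid c$. Thus $-\delta\in\gamma(1+8\z_2)\subseteq d\q_2^2$, which is the same contradiction.
\end{proof}

\begin{thm}\label{thm:case1}
The $165$ candidates of types other than $\ty{D,H,I}$, and the lattice $\ty K(3/7,2)$, are primitively $2$-universal.
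\end{thm}

\begin{proof}
Here $M$ has class number one. Apply Lemma~\ref{lem:key}(1) if $\ell$ is not critical, and Lemmas~\ref{lem:main} and~\ref{lem:key}(2) if it is. The case $\delta=h_M$, $\ell\cong\ell_M$ was settled above.
\end{proof}

\subsection{Case 2: types $\ty D$ and $\ty I$ with $(\nu,k)\ne(1,5)$}

\begin{lem}\label{lem:DI}
Let $\ell$ be critical for $\ty D$ or $\ty I$. Then either $Q(\ell)\subseteq16\z$, or $\ell_2\cong\ang{\alpha,16\beta}$ with $\beta\in\z_2$ and $\alpha\equiv1\Mod4$ or $\alpha\equiv4\Mod{16}$. In particular, $16\mid d\ell$.
\end{lem}

\begin{proof}
Primitive vectors of $\ell_2$ have norm $1\bmod4$ or $0,4\bmod16$. If $\ell_2$ is $\hyp$ or $A_2$ scaled by $2^s$, it primitively represents all of $2^{s+1}\z_2^\times$, so $s\ge3$. Otherwise $\ell_2\cong\ang{\alpha,\alpha'}$ with $\ord_2\alpha\le\ord_2\alpha'$. If $16\nmid\alpha$, the conditions on $\alpha'$, $\alpha+\alpha'$ and $4\alpha+\alpha'$ force $16\mid\alpha'$.
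\end{proof}

We note three consequences of the three- and four-square theorems. Every $n\ge0$ is a sum of four squares one of which is even. In any such sum two of the squares have the same parity. If $8\nmid n$, then $n$ is also a sum of four squares one of which is odd.

\begin{thm}\label{thm:case2}
The $21$ candidates of types $\ty D$ and $\ty I$ with $(\nu,k)\ne(1,5)$ are primitively $2$-universal.
\end{thm}

\begin{proof}
Here $M$ has class number one and $\delta<h_M$. We may assume that $\ell=[a,b,c]$ is reduced and critical. If $\nu\notin\z$, then \eqref{eq:cond} always holds, and Lemma~\ref{lem:key}(2) applies to the reduced basis.

Let $\nu\in\{0,1\}$. For $\ty D$ we have $2\le\delta\le6$ if $\nu=0$, and $\delta\in\{2,5,6\}$ if $\nu=1$. For $\ty I$ we have $\delta=2$ if $\nu=0$, and $\delta\in\{1,2,3\}$ if $\nu=1$. In each case Lemma~\ref{lem:coset} gives $-\delta+16\z_2\subseteq S_2$. Order the reduced basis $x,y$ as in Lemma~\ref{lem:main}. In the second case of Lemma~\ref{lem:DI}, the first coordinate of $x$ is then a unit. So in both cases $16\mid Q(y+nx)$ for some $n\in\z_2$, and \eqref{eq:cond} holds. By Lemma~\ref{lem:height}, we are done unless $a=4$ and $c$ is odd.

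In that event $b=2$, because $16\mid d\ell$, and $c-1=h(\ell)>\delta$. The vectors $2e_5$ and $z+w$, where $z=(z_1,z_2,z_3,z_4,1)$, span a primitive copy of $\ell$ in $L$ provided that
\[
 z_1^2+z_2^2+z_3^2+z_4^2=c-1-\delta,\qquad \chi(z)\equiv\nu\Mod2 .
\]
For $\nu=1$ take $z_4$ even for $\ty D$, and $z_3\equiv z_4\Mod 2$ for $\ty I$. For $\nu=0$ and type $\ty D$, the right side is not divisible by $8$, and we take $z_4$ odd. For $\nu=0$ and type $\ty I$, it is $2$ modulo $4$, and we take $z_3+z_4$ odd.
\end{proof}

\section{Primitive $2$-universality of the candidates (exceptional cases)}\label{sec:exc}

Fifteen candidates remain. Thirteen have type $\ty H$, where the class number is two. The other two are $\ty D(1,5)$ and $\ty I(1,5)$, for which $-\delta\notin S_2$.

\subsection{Case 3: type $\ty H$}

Here $M=I_2\perp A_2\perp\ang2$. We pass from $I_4\perp\ang6$ to $M$ by taking a $2$-neighbor.

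\begin{lem}\label{lem:nb}
Let $\ell$ be a primitive sublattice of $\Lambda=I_4\perp P$, and let $g\in P$ have norm $6$. Suppose that
\begin{equation}\label{eq:nb}
 B(\ell,e_i+e_j+g)\subseteq2\z\quad\text{for some }1\le i<j\le4 .
\end{equation}
Then $\ell$ is primitive in an integral lattice on $\q\Lambda$ of determinant $d\Lambda$ which contains a copy of $M$.
\end{lem}

\begin{proof}
Say $(i,j)=(3,4)$. The vectors $r_\pm=e_3\pm e_4+g$ have norm $8$. The lattice $\Lambda_0=\{s\in\Lambda:B(s,r_+)\in2\z\}$ has index $2$ in $\Lambda$. It contains $\ell$ and $r_\pm$, but not $e_3+g$. Both lattices $\Lambda_\pm=\Lambda_0+\z r_\pm/2$ are integral of determinant $d\Lambda$. In $\Lambda_\pm$, the vectors $e_1$, $e_2$, $e_3\pm e_4$, $r_\pm/2$, $e_3\mp e_4$ span a copy of $M$.

If $\ell$ were primitive in neither lattice, $\q\ell$ would meet both $r_+/2+\Lambda_0$ and $r_-/2+\Lambda_0$. It would then meet $e_3+g+\Lambda_0$, contrary to $\q\ell\cap\Lambda=\ell\subseteq\Lambda_0$.
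\end{proof}

\begin{lem}\label{lem:even}
Every even binary lattice $\ell$ of odd determinant is primitively represented by $M$.
\end{lem}

\begin{proof}
Let $\ell=[2a,b,2c]$ be reduced. Then $b$ is odd, $d\ell\equiv3\Mod4$ and $d\ell\ge3ac$. We may assume $\ell\not\cong A_2$, so $c\ge2$. We first find a primitive $x\in\ell$ and an odd $j$ such that
\[
 n=d\ell-3j^2Q(x)/2
\]
is positive and a sum of three squares. If $a\ge2$, take $j=1$ and $Q(x)/2\equiv2,3\Mod4$, so that $n\equiv1,2\Mod4$. For $a=2,3$ we use $Q(x)/2=a$. For $a\ge4$ we use one of $a+c\pm b$, which is at most $3c<ac$. In both cases $n>0$. If $a=1$, take $Q(x)=2$. Then $j=1$ gives $n=4(c-1)$, and $j=3$ gives $n=4(c-7)$. If $c-1$ is not a sum of three squares, then $c-7$ is positive and is $1$ or $2$ modulo $4$.

Extend $x$ to a basis $x,y$, and let $\lambda$ be the linear form with $\lambda(x)=0$, $\lambda(y)=j$. The form $2Q-3\lambda^2$ on $\ell$ is positive definite of determinant $4n$, and its value $\eta$ at $y$ is $1$ modulo $4$. Over $\z_2$ it is $\ang{\eta,4\eta n}$, so it is represented by $I_4\cong\ang{\eta,\eta,\eta,\eta}$. Over $\z_p$ with $p$ odd, it is primitively represented by $I_4\cong\hyp\perp\hyp$, as in \eqref{eq:uv}. Since $I_4$ has class number one, Lemma~\ref{lem:lg} gives
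\[
 2Q=z_1^2+z_2^2+z_3^2+z_4^2+3\lambda^2
\]
for a linear map $z:\ell\to\z^4$ which is primitive at all odd primes.

Exactly one coordinate of $z(y)$ is odd, say the last. The coordinates of $z(x)$ have equal parity, and they are even because $B(z(x),z(y))$ is even. Hence $z_1,z_2,z_3$ are even and $z_4\equiv\lambda\Mod2$. The form $(z_4^2+3\lambda^2)/2$ on pairs of equal parity is $A_2$. We have therefore embedded $\ell$ in $\ang{2,2,2}\perp A_2$, which has index $2$ in $M$. The embedding in $M$ is primitive at odd primes by construction, and at $2$ because $d\ell$ is odd.
\end{proof}

\begin{thm}\label{thm:case3}
The $13$ candidates of type $\ty H$ are primitively $2$-universal.
\end{thm}

\begin{proof}
The lattice $\ty H(7/6,3)$ contains $\ty K$ and has determinant $11$. So it is $\ty K(3/7,2)$, which Theorem~\ref{thm:case1} covers. Assume $dL\ne11$.

For a binary sublattice $\ell$ of $I_4\perp P$, consider the four coordinates of $I_4$ as linear forms on $\ell/2\ell$. If they are distinct, the projection of $\ell$ to $I_4$ has Gram matrix $[0,1,0]$ modulo $2$. If two of them agree and $B(\ell,g)\subseteq2\z$, then \eqref{eq:nb} holds.

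Let $\ell$ be noncritical. By Lemma~\ref{lem:key}(1), we may assume that it is primitive in $I_4\perp\ang6$. By the preceding remark, Lemma~\ref{lem:even} or Lemma~\ref{lem:nb} shows that $M$ represents it primitively.

Let $\ell$ be critical, so that $B(\ell,\ell)\subseteq2\z$. By Lemmas~\ref{lem:main} and~\ref{lem:key}(2), we may assume that $\ell$ is primitive in $I_4\perp P$, where $P$ is binary, has determinant $dL$, and contains a vector $g$ of norm $6$. As $M$ and $dL$ determine $L$, it suffices to prove \eqref{eq:nb} for some such $g$. The projections of $\ell$ to $I_4$ and to $P$ have congruent Gram matrices modulo $2$.

Suppose that $B(\ell,g)\subseteq2\z$. Since $g\notin2P$, these Gram matrices are singular modulo $2$. So two coordinates agree, and \eqref{eq:nb} holds.

Otherwise $\ell$ has a basis $z+s$, $z'+s'$ with $z,z'\in I_4$ and $s,s'\in P$, where $B(s,g)$ is even and $B(s',g)$ is odd. Then $g,s'$ is a basis of $P/2P$, and $s\equiv0$ or $g$ modulo $2P$. So $Q(z)$ is even. Condition \eqref{eq:nb} asks for $i,j$ with $z_i\equiv z_j$ and $z'_i\not\equiv z'_j\Mod2$. Suppose there are none. Then $z'$ has constant parity on the odd positions of $z$ and on the even ones, and both sets have even size. Hence $Q(z')$ and $B(z,z')$ are even, and so are $Q(s')$ and $B(s,s')$.

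It follows that $s\in2P$ and that $P$ is even of odd determinant. Thus $dL\equiv3\Mod4$, which leaves only $dL=27$ and $P\cong[6,3,6]$. This lattice has a vector $g'\in s'+2P$ of norm $6$. Since $B(\ell,g')\subseteq2\z$, the previous case applies to $g'$.
\end{proof}

\subsection{Case 4: the lattices $\ty D(1,5)$ and $\ty I(1,5)$}

Here $\delta=4$. Taking $w=2e_6$, we have
\[
 L=\{z\in I_6: z_6+2\chi(z)\equiv0\Mod4\}.
\]
We shall realize $\ell$ as $m\cap L$ for a primitive binary sublattice $m$ of $I_6$; any such intersection is primitive in $L$. Call a vector of $\z^5$ \emph{mixed} if it has both an odd and an even coordinate. By permuting the coordinates of a mixed vector, we can give $\chi$ either parity on it.

\begin{thm}\label{thm:case4}
The lattices $\ty D(1,5)$ and $\ty I(1,5)$ are primitively $2$-universal.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:key}(1), we may assume that $\ell$ is critical.

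First suppose that $\ell$ has a primitive vector of norm $16$. As $16\mid d\ell$, we have $\ell\cong[16,b,c]$ with $b\in\{0,4,8\}$. If $b\ne4$, choose a mixed $z\in\z^5$ of norm $c-b^2/16$ with one coordinate equal to $1$, and with $\chi(z)\equiv b/8\Mod2$. Then $m=\z e_6+\z z$ meets $L$ in the span of $4e_6$ and $z+(b/4)e_6$, which is a copy of $\ell$.

If $b=4$, then $c$ and $c+24$ lie in $X_2$, so $c\equiv1\Mod4$, and $c\ge5$. Choose $j\in\{0,1\}$ with $c-2-4j\equiv3\Mod8$, and write this number as $r^2+s^2+t^2$ with $r,s,t$ odd. Choose $i$ with $\chi(\one-e_i)$ odd. Let $z\in\z^5$ have $z_i=1$ and remaining coordinates
\[
 \tfrac12(1+r+s+t),\quad\tfrac12(1+r-s-t),\quad\tfrac12(1-r+s-t),\quad\tfrac12(1-r-s+t).
\]
Then $Q(z)=c-4j$ and $B(z,\one-e_i)=2$. Changing the sign of $r$ changes the parity of $\chi(z)$, so we may assume $v=z+2je_6\in L$. The lattice $m=\z(\one-e_i)+\z v$ is primitive in $I_6$. It meets $L$ in the span of $2(\one-e_i)$ and $v$, which is a copy of $\ell$.

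Now suppose that $\ell$ has no primitive vector of norm $16$. We claim that there is an integral lattice $m=\z x+\z y\supseteq\ell$ with $m/\ell\cong\z/4\z$ such that
\begin{equation}\label{eq:m}
 x\in\ell+2m,\qquad dm>Q(x),\qquad Q(y+nx)-1\notin\q_2^2\ \text{ for some }n\in\z_2 .
\end{equation}

If $Q(\ell)\subseteq16\z$, the minimum of $\ell$ is at least $32$. Order a reduced basis $x,y'$ so that $\ord_2Q(x)\le\ord_2Q(y')$. Then $d\ell/Q(x)\ge24$ by \eqref{eq:red}. Since $-16\notin(1+4\z_2)\q_2^2$, Lemma~\ref{lem:poly} gives an $n$ with $Q(y'+nx)-16\notin\q_2^2$. This is an open condition, so we may take $n\in\z$. Then $y=(y'+nx)/4$ has the required properties.

Otherwise $\ell_2=\ang{\alpha,16\beta}$ as in Lemma~\ref{lem:DI}. Define $m$ by dividing the second basis vector of $\ell_2$ by $4$, so that $m_2=\ang{\alpha,\beta}$. Let $x_1,y_1$ be a reduced basis of $m$, with Gram matrix $[a,b,c]$. Exactly one of $x_1$, $y_1$, $x_1-y_1$ lies in $\ell+2m$; call it $x$. If $a\ge2$, then $Q(x)\le a+c-2b<ac-b^2$, because $m\not\cong\ang{2,2}$. A vector $s\in m$ of norm $1$ must lie in $\ell+2m$, as otherwise $4s$ would be primitive in $\ell$. So if $a=1$, then $x=x_1$ and $dm=c>1$.

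Extend $x$ to a basis $x,y$ of $m$. In the coordinates of $\ang{\alpha,\beta}$, the vector $x$ is (odd, even), and the second coordinate of $y$ is odd. Hence $Q(x)+2B(x,y)$ is an odd multiple of $\alpha$ modulo $8$, so it is not divisible by $8$. Lemma~\ref{lem:poly} now gives the last condition in \eqref{eq:m}, and the claim is proved.

By \eqref{eq:m} and Lemma~\ref{lem:coset}, we may apply Lemma~\ref{lem:key}(2) to $m$ and $\ty A(0,1)=I_6$. This embeds $m$ primitively in $I_6$, with $x=u$ primitive in $I_5$ and $y=v\pm e_6$ for some $v\in I_5$. We have $u\not\equiv\one$, since $B(u,f)=1$ for an isotropic $f\in\z_2^5$. So $u$ is mixed.

Let $\theta:m\to\z/4\z$ be the homomorphism with kernel $\ell$ and $\theta(y)=1$. Then $\theta(x)$ is even. Permute the first five coordinates so that $2\chi(u)\equiv\theta(x)\Mod4$. Then choose the sign of the sixth coordinate so that $\pm1+2\chi(v)\equiv1\Mod4$. Now $z_6+2\chi(z)\equiv\theta(z)\Mod4$ on $m$, and hence $m\cap L=\ell$.
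\end{proof}

Theorems~\ref{thm:case1}, \ref{thm:case2}, \ref{thm:case3} and~\ref{thm:case4} cover all $165+21+13+2=201$ candidates. Together with Theorems~\ref{thm:rank} and~\ref{thm:cand}, this proves Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Bu} N. Budarina, \emph{On primitively universal quadratic forms}, Lith. Math. J. \textbf{50} (2010), 140--163.

\bibitem{CO} W. K. Chan and B.-K. Oh, \emph{Representations of integral quadratic polynomials}, arXiv:1208.6060.

\bibitem{EG} A. G. Earnest and B. L. K. Gunawardana, \emph{On locally primitively universal quadratic forms}, arXiv:2005.11268.

\bibitem{JKKKO} J. Ju, D. Kim, K. Kim, M. Kim and B.-K. Oh, \emph{Primitively universal quaternary quadratic forms}, arXiv:2202.13573.

\bibitem{KKO} B. M. Kim, M.-H. Kim and B.-K. Oh, \emph{$2$-universal positive definite integral quinary quadratic forms}, Contemp. Math. \textbf{249} (1999), 51--62.

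\bibitem{Kim} M. J. Kim, \emph{Almost $2$-universal diagonal quinary quadratic forms}, arXiv:1901.08220.

\bibitem{Kn} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

\bibitem{OY} B.-K. Oh and J. Yoon, \emph{Primitively $2$-universal senary integral quadratic forms}, arXiv:2309.01061.

\bibitem{OY2} B.-K. Oh and J. Yoon, \emph{Minimal rank of primitively $n$-universal integral quadratic forms over local rings}, arXiv:2412.14709.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\end{thebibliography}

\end{document}
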